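\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ootimes}{\mathbin{\mathring{\otimes}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Non-uniqueness for the Navier-Stokes equations in $\R^3$]{A short proof of the non-uniqueness of weak solutions to the Navier-Stokes equations in $\R^3$}
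\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Nie and Ye carried the Buckmaster-Vicol theorem over from the torus to the whole space: the Navier-Stokes equations have non-unique weak solutions in $C([0,T];L^2(\R^3))$ with prescribed kinetic energy. We give a short, self-contained proof of their theorem, in a stronger form. The energy may be any continuous nonnegative function, and the solutions may be supported in any ball. The building block is a periodic version of the logarithmic dipole that Zhao introduced for the stationary equations. We localize it through a symmetric potential, so that the new Reynolds stress is given by one explicit local formula. No inverse divergence operator, temporal corrector or quantitative induction is needed. Non-uniqueness in bounded domains and instability near the Couette flow follow in a few lines.
\end{abstract}

\maketitle

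\section{Introduction}
The subject of this paper is the incompressible Navier-Stokes system
\begin{equation}\label{NS}\tag{NS}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=0,\qquad \Div u=0
\end{equation}
for a velocity $u$ and a pressure $p$ on $\R^3\times[0,T]$. Solutions are understood in the following sense.

\begin{definition}[Weak solution]\label{def-weak}
A field $u\in C([0,T];L^2(\R^3))$ is a weak solution of \eqref{NS} if $\Div u(t)=0$ in distributions for every $t$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^3}u\cdot(\partial_t\varphi+\Delta\varphi)+(u\otimes u):\nabla\varphi\dd x\dd t=0
\end{equation}
for every divergence-free $\varphi\in C_c^\infty(\R^3\times(0,T);\R^3)$.\footnote{In \cite[Definition 1.1]{MNY} the term $\Delta\varphi$ is printed with the opposite sign. Our proof works for either sign, since the viscosity enters only through the estimate \eqref{linear}.}
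\end{definition}

\subsection{Previous works and main results}
Leray \cite{Leray} and Hopf \cite{Hopf} constructed global solutions that obey the energy inequality. These are unique under the additional integrability conditions of Prodi and Serrin \cite{Prodi,Serrin}; see \cite{FJR} for distributional solutions. Non-uniqueness in the Leray-Hopf class was proved for the forced equations in \cite{ABC}, and proofs for the unforced equations are presented in the preprints \cite{HWY,HQSZ}. An arbitrary energy profile cannot be prescribed in that class.

Prescribed energy is obtained by convex integration, which De Lellis and Sz\'ekelyhidi \cite{DS09,DS10,DS13} introduced for the Euler equations. Buckmaster and Vicol \cite{BV} constructed weak solutions of \eqref{NS} in $C_tL^2(\T^3)$ with any smooth nonnegative energy. Their method was streamlined and extended in \cite{BCV,BV19,BMS,CL}, and a construction from moving Hill vortices appears in \cite{NW}. Among these works, those that reach $C_tL^2$ use rapidly moving building blocks together with a temporal corrector. The whole space was treated by Miao, Nie and Ye \cite{MNY}. They split each approximate solution into a local and a non-local part, and at every step they solve an auxiliary forced Navier-Stokes system in Besov spaces.

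Building blocks at rest were used by Luo \cite{Luo} in dimensions $d\ge4$. Recently Zhao \cite{Zhao} found that they also work in dimension three, if their profile is a logarithmic dipole. This gives compactly supported \emph{stationary} solutions with any positive $L^2$ norm, and non-uniqueness by comparison with a Leray-Hopf solution. The papers \cite{MNY} and \cite{Zhao} are the closest to ours.

We prove the following.

\begin{theorem}[Non-uniqueness of weak solutions]\label{t:main}
Let $T>0$, let $B\subset\R^3$ be an open ball, and let $e,\widetilde e:[0,T]\to[0,\infty)$ be continuous. Then \eqref{NS} has weak solutions $u,\widetilde u\in C([0,T];L^2(\R^3))$, vanishing outside $B$, such that
\[
\|u(t)\|_{L^2}^2=e(t),\qquad \|\widetilde u(t)\|_{L^2}^2=\widetilde e(t)\qquad\text{for all }t\in[0,T],
\]
and $u(t)=\widetilde u(t)$ whenever $e(t)=\widetilde e(t)$.
\end{theorem}

The main result of \cite{MNY}, Theorem 1.2 there, concerns smooth positive profiles that agree on $[0,T/2]$, and asserts that the two solutions have these energies and the same initial datum. It is therefore contained in Theorem \ref{t:main}. Like that result, and unlike \cite{BV}, Theorem \ref{t:main} claims no positive Sobolev regularity.

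\begin{corollary}\label{c:main}
There is an initial datum from which infinitely many weak solutions of \eqref{NS} start, all with strictly decreasing kinetic energy and all vanishing outside $B$.
\end{corollary}

\subsection{Main ideas}
Given an amplitude $a(x,t)$ and a unit vector $k$, we need a divergence-free perturbation $w$ with $\|w\|_{L^2}\approx\|a\|_{L^2}$ such that
\[
(\partial_t-\Delta)w\qquad\text{and}\qquad\Div(w\otimes w-a^2k\otimes k)
\]
are, up to gradients, divergences of compactly supported symmetric tensors that are small in $L^1$. For $k=\ee_3$ we take $w\approx a\,\psi(x_1,x_2)\ee_3$, a Mikado flow in the sense of \cite{DaS}.

\begin{enumerate}
\item \emph{The profile.} The Laplacian of the planar dipole $\partial_1\log|y|$ is the derivative of a finite measure, while its $L^2$ norm is infinite. After smoothing and normalizing in $L^2$, its viscous stress is thus as small as we like. This is the key idea of Zhao \cite{Zhao}. We realize it by a single Fourier series, in the form $\psi=\partial_1^2\phi$.

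\item \emph{The errors.} We define $w=\Div U$, where $U$ is a symmetric tensor made of first derivatives of $a\phi$. The whole linear error is then the tensor $(\partial_t-\Delta)U$, and the product rule shows that it is small. The oscillation error is an exact Laplacian, and so it is also the divergence of an explicit tensor, up to a gradient. These two formulas replace the non-local part of the scheme in \cite{MNY}, and the Bogovskii and symmetric anti-divergence operators in \cite{Zhao}. Differential potentials of this kind go back to \cite{DS09,DS10}, and the role of symmetric tensors in keeping supports compact is explained in \cite{IO}. The identity we use for the Laplacian underlies the inverse divergence of \cite{DS13}.

\item \emph{The induction.} We add one direction at a time, as Nash did \cite{Nash}, so different building blocks need not have disjoint supports. As in \cite{DS10,MS,BMS}, the constants in each step may depend on the previous step. Only one chain of inequalities, \eqref{hyp}, is propagated.

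\item \emph{The common initial datum.} Solutions supported in disjoint balls can be added. Hence it suffices to treat one energy profile, and we never have to compare two iterations.
\end{enumerate}

The only analytic facts we take for granted are the positivity of the heat kernel and the logarithmic singularity of the Green function on $\T^2$.

\subsection{Applications to other problems}
Because the construction is local, it also gives the two applications in \cite[Section 1.3]{MNY}.

\begin{theorem}[Bounded domains]\label{t:domain}
In any smooth bounded domain $\mathcal D\subset\R^3$, the Navier-Stokes equations have infinitely many distributional solutions in $C([0,T];L^2(\mathcal D))$ that vanish near $\partial\mathcal D$, share their initial datum, and have strictly decreasing kinetic energy.
\end{theorem}

\begin{theorem}[Couette flow]\label{t:couette}
Let $\bar u=(x_2,0,0)$ and let $e:[0,T]\to[0,\infty)$ be continuous. There is a divergence-free $u\in C([0,T];L^2(\R^3))$ with $\|u(t)\|_{L^2}^2=e(t)$ such that $\bar u+u$ satisfies \eqref{weak}.
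\end{theorem}

For example, $e(t)=\epsilon^{-3/2}t$ gives a solution that starts at $\bar u$ and is at $L^2$ distance at least $\epsilon^{-1/2}$ from $\bar u$ once $t\ge\epsilon^{1/2}$.

\subsection{Organization of the paper}
Section \ref{s:induction} states the iterative proposition and deduces Theorem \ref{t:main} from it. The proposition is proved in Section \ref{s:proof}, and the applications in Section \ref{s:appl}. The appendix contains two elementary lemmas.

\medskip
\noindent\textbf{Notations.} The standard basis of $\R^3$ is $\ee_1,\ee_2,\ee_3$. For a matrix $S$ we write $|S|$ for the Frobenius norm, $\mathring S=S-\frac13(\tr S)\mathrm{Id}$ for the trace-free part, and $(\Div S)_i=\sum_j\partial_jS_{ij}$. The trace-free part of $k\otimes k$ is $k\ootimes k$. The torus $\T^2=\R^2/(2\pi\Z)^2$ carries the normalized measure. Norms with no domain indicated are taken over $\R^3$ at a fixed time. Compactly supported functions are extended by zero.

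\section{Induction scheme}\label{s:induction}

\subsection{Iterative procedure}
Fix an open ball $B$ and a continuous, compactly supported $e:\R\to[0,\infty)$ that is not identically zero. Put
\[
J=\{t\in\R:e(t)>0\},\qquad Q=B\times J,\qquad\delta_q=2^{-q}\max e\quad(q\ge0).
\]
A \emph{subsolution} is a pair $(u,R)$, with $R$ symmetric and trace-free, such that
\begin{equation}\label{NSR}\tag{NSR}
\partial_tu-\Delta u+\Div(u\otimes u)+\nabla p=\Div R,\qquad\Div u=0
\end{equation}
for some $p$, where $u,p,R\in C_c^\infty(Q)$. The inductive hypothesis on a subsolution $(u_q,R_q)$ is
\begin{equation}\label{hyp}
12\|R_q(t)\|_{L^1}<e(t)-\|u_q(t)\|_{L^2}^2\le\delta_q\qquad\text{for all }t\in J.
\end{equation}
For $t\notin J$, the functions $u_q$, $R_q$ and $e$ all vanish.

\begin{proposition}\label{p:iteration}
If a subsolution $(u_q,R_q)$ satisfies \eqref{hyp}, then there is a subsolution $(u_{q+1},R_{q+1})$ that satisfies \eqref{hyp} at level $q+1$ and
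\begin{equation}\label{increment}
\sup_t\|u_{q+1}(t)-u_q(t)\|_{L^2}\le3\delta_q^{1/2}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}
We first treat one continuous profile $e:[0,T]\to[0,\infty)$. If $e\equiv0$, take $u=0$. Otherwise extend $e$ to $\R$ as above. The pair $(u_0,R_0)=(0,0)$ satisfies \eqref{hyp}, so Proposition \ref{p:iteration} produces a sequence $(u_q,R_q)$. By \eqref{increment}, $u_q$ converges in $C([0,T];L^2)$ to a divergence-free field $u$ that vanishes outside $B$. Hence $u_q\otimes u_q\to u\otimes u$ in $C([0,T];L^1)$. By \eqref{hyp}, $R_q\to0$ in $C([0,T];L^1)$ and $\|u(t)\|_{L^2}^2=e(t)$. Testing \eqref{NSR} with a divergence-free $\varphi$ and letting $q\to\infty$ gives \eqref{weak}. Thus \emph{every continuous nonnegative function on $[0,T]$ is the energy of a weak solution that vanishes outside any given ball}.

Now let $e,\widetilde e$ be given, and choose disjoint balls $B_0,B_1\subset B$. Take a weak solution $v$ in $B_0$ with energy $\min\{e,\widetilde e\}$, and weak solutions $z,\widetilde z$ in $B_1$ with energies $(e-\widetilde e)_+$ and $(\widetilde e-e)_+$. Set
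\[
u=v+z,\qquad\widetilde u=v+\widetilde z.
\]
Since the balls are disjoint, $u\otimes u=v\otimes v+z\otimes z$. Therefore $u$ is a weak solution, with energy $\min\{e,\widetilde e\}+(e-\widetilde e)_+=e$. In the same way $\widetilde u$ is a weak solution with energy $\widetilde e$. If $e(t)=\widetilde e(t)$, then $z(t)=\widetilde z(t)=0$, and so $u(t)=\widetilde u(t)$. \qed

\begin{proof}[Proof of Corollary \ref{c:main}]
Take $v$ in $B_0$ with energy $T-t$, and for $0<\lambda<1$ take $z_\lambda$ in $B_1$ with energy $\lambda t$. The weak solution $v+z_\lambda$ starts from $v(0)$ and has energy $T-(1-\lambda)t$.
\end{proof}

\section{Proof of Proposition \ref{p:iteration}}\label{s:proof}
We construct the building block, use it to add one rank-one term to the stress, and then cancel $R_q$ by six such additions.

\subsection{Building blocks}
\begin{lemma}\label{l:block}
There is a constant $C$ such that for every integer $n\ge1$ there are real functions $\phi,\theta\in C^\infty(\T^2)$ with
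\begin{gather}
(\partial_1^2\phi)^2=1+\Delta\theta,\qquad\|\theta\|_{L^1(\T^2)}+\|\nabla\theta\|_{L^1(\T^2)}\le C/n,\label{theta}\\
\|f\|_{L^2(\T^2)}+\|\nabla f\|_{L^1(\T^2)}+\|\Delta f\|_{L^1(\T^2)}\le C/n\qquad\text{for }f\in\{\phi,\partial_1\phi\}.\label{phi}
\end{gather}
\end{lemma}

\begin{proof}
All norms in this proof are over $\T^2$. For $s>0$ the heat kernel
\[
K_s(y)=\sum_{m\in\Z^2}e^{-s|m|^2}\cos(m\cdot y)
\]
is positive and has mean one. Define
\[
\Phi(y)=\sum_{m\in\Z^2,\ m_1\text{ odd}}\frac{e^{-s|m|^2}}{m_1|m|^2}\sin(m\cdot y).
\]
Then $-\partial_1\Delta\Phi=\frac12\big(K_s(y_1,y_2)-K_s(y_1+\pi,y_2)\big)$, so $\|\partial_1\Delta\Phi\|_{L^1}\le1$. Since $\Phi$ changes sign under $y_1\mapsto y_1+\pi$, we have $2\Delta\Phi(y)=-\int_0^\pi\partial_1\Delta\Phi(y_1+r,y_2)\dd r$, and so $\|\Delta\Phi\|_{L^1}\le2$. On the other hand, Parseval's identity gives
\[
M^2:=\|\partial_1^2\Phi\|_{L^2}^2=\sum_{m_1\text{ odd}}\frac{m_1^2}{|m|^4}\,e^{-2s|m|^2}\longrightarrow\infty\qquad\text{as }s\to0.
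\]
Indeed, at $s=0$ the terms with a given odd $m_1>0$ and $|m_2|\le m_1$ add up to at least $1/(2m_1)$.

Fix $s$ so that $M\ge n^2$. The function $M^{-2}(\partial_1^2\Phi)^2-1$ has mean zero and $L^1$ norm at most $2$. Hence it equals $\Delta\Theta$ for a smooth $\Theta$ of mean zero, and $\|\Theta\|_{L^1}+\|\nabla\Theta\|_{L^1}\le C$ by Lemma \ref{l:green}. Set
\[
\phi(y)=\frac{\Phi(ny)}{n^2M},\qquad\theta(y)=\frac{\Theta(ny)}{n^2}.
\]
The map $y\mapsto ny$ preserves the measure of $\T^2$, so \eqref{theta} holds. Moreover $\|\Delta\phi\|_{L^1}\le2/M\le2/n$ and $\|\Delta\partial_1\phi\|_{L^1}\le n/M\le1/n$. As $\phi$ and $\partial_1\phi$ have mean zero, Lemma \ref{l:green} gives \eqref{phi}.
\end{proof}

\subsection{Perturbation}
\begin{proposition}\label{p:step}
Let $(u,R)$ be a subsolution, $k\in\R^3$ a unit vector, $a\in C_c(Q)$ nonnegative, and $\eps>0$. Then there is a subsolution $(u',R')$, equal to $(u,R)$ outside $\spt a$, such that at every time
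\begin{align}
\|R'-R-a^2k\ootimes k\|_{L^1}&\le\eps,\label{step-R}\\
\big|\|u'\|_{L^2}^2-\|u\|_{L^2}^2-\|a\|_{L^2}^2\big|&\le\eps,\label{step-e}\\
\|u'-u\|_{L^2}&\le\|a\|_{L^2}+\eps.\label{step-u}
\end{align}
\end{proposition}

\begin{proof}
The amplitude $a$ is a uniform limit of smooth functions supported in $\spt a$, namely mollifications of $(a-\eta)_+$ with $\eta\downarrow0$. So we may assume that $a$ is smooth. After rotating the coordinates, we may also assume that $k=\ee_3$.

Take $\phi,\theta$ from Lemma \ref{l:block} and regard them as functions of $(x_1,x_2)$ on $\R^3\times\R$, independent of $x_3$ and $t$. We write $O_r(1/n)$ for a field supported in $\spt a$ whose $L^r(\R^3)$ norm is at most $C/n$ at every time, where $C$ may depend on $u$ and $a$ but not on $n$. The support of $a$ is covered by a fixed number of period cells. Hence the bounds in \eqref{theta} and \eqref{phi} become bounds of this type after multiplication by any fixed smooth function supported in $\spt a$.

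\medskip
\noindent\emph{Construction of the perturbation.} Define
\begin{align*}
U&=\partial_1(a\phi)\,(\ee_1\otimes\ee_3+\ee_3\otimes\ee_1)-2\,\partial_3(a\phi)\,\ee_1\otimes\ee_1,\\
w&=\Div U=\partial_1^2(a\phi)\,\ee_3-\partial_1\partial_3(a\phi)\,\ee_1,
\end{align*}
and $u'=u+w$. Then $U$ is symmetric and $\Div w=0$.

\medskip
\noindent\emph{Estimates for the perturbation.} Since $\partial_3\phi=0$, each entry of $U$ is a linear combination of products $bf$ with $b\in\{a,\partial_1a,\partial_3a\}$ and $f\in\{\phi,\partial_1\phi\}$. We have
\[
(\partial_t-\Delta)(bf)=(\partial_tb-\Delta b)f-2\nabla b\cdot\nabla f-b\Delta f,
\]
so \eqref{phi} yields
\begin{equation}\label{linear}
(\partial_t-\Delta)U=O_1(1/n).
\end{equation}
Put $\psi=\partial_1^2\phi$. Apart from $a\psi\ee_3$, every term of $w$ is a derivative of $a$ times $\phi$ or $\partial_1\phi$. Also $|\psi|\le|\nabla\partial_1\phi|$. Thus \eqref{phi} gives
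\begin{equation}\label{w}
w=a\psi\,\ee_3+O_2(1/n),\qquad w=O_1(1/n).
\end{equation}
By \eqref{theta} and the product rule,
\[
a^2\psi^2=a^2+a^2\Delta\theta=a^2+\Delta(a^2\theta)+O_1(1/n).
\]
The term $\Delta(a^2\theta)$ has integral zero, so $\|a\psi\|_{L^2}$ is bounded uniformly in $n$ and $t$. Therefore \eqref{w} and the Cauchy-Schwarz inequality give
\begin{equation}\label{ww}
w\otimes w=\big(a^2+\Delta(a^2\theta)\big)\,\ee_3\otimes\ee_3+N,\qquad N=O_1(1/n),
\end{equation}
with $N$ smooth and symmetric.

\medskip
\noindent\emph{Estimates for the energy.} Integrating the trace of \eqref{ww}, we get $\big|\|w\|_{L^2}^2-\|a\|_{L^2}^2\big|\le C/n$. Since $u$ is bounded, \eqref{w} gives $|\int u\cdot w\dd x|\le C/n$. Hence \eqref{step-e} and \eqref{step-u} hold for large $n$.

\medskip
\noindent\emph{Estimates for the Reynolds stress.} Let $v=\partial_3(a^2\theta)\,\ee_3$. Because $\partial_3\theta=0$, we have $v=\theta\,\partial_3(a^2)\,\ee_3$, and so $\nabla v=O_1(1/n)$ by \eqref{theta}. Moreover
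\begin{equation}\label{osc}
\Div\big(\Delta(a^2\theta)\,\ee_3\otimes\ee_3\big)=\Delta v=\Div\big(\nabla v+(\nabla v)^{\mathsf T}\big)-\nabla\Div v.
\end{equation}
Combining \eqref{NSR}, $w=\Div U$, \eqref{ww} and \eqref{osc}, we find
\[
\partial_tu'-\Delta u'+\Div(u'\otimes u')+\nabla(p+\Div v)=\Div\big(R+a^2\ee_3\otimes\ee_3+E\big),
\]
where
\[
E=(\partial_t-\Delta)U+u\otimes w+w\otimes u+N+\nabla v+(\nabla v)^{\mathsf T}.
\]
The tensor $E$ is smooth and symmetric, and each of its terms has been shown to be $O_1(1/n)$. Set
\[
R'=R+a^2\ee_3\ootimes\ee_3+\mathring E,\qquad p'=p+\Div v-\tfrac13(a^2+\tr E).
\]
Then $(u',p',R')$ solves \eqref{NSR} and equals $(u,p,R)$ outside $\spt a$, and \eqref{step-R} holds for large $n$.
\end{proof}

\subsection{Iterative estimates at level $q+1$}
Let $(u_q,R_q)$ satisfy \eqref{hyp}, and write
\[
d(t)=e(t)-\|u_q(t)\|_{L^2}^2,\qquad r(t)=12\|R_q(t)\|_{L^1},\qquad\rho=(d-r-\delta_q/4)_+.
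\]
The function $\rho$ is continuous and is supported in $\{e\ge\delta_q/4\}$, a compact subset of $J$. Fix a nonnegative $\gamma\in C_c(B)$ with $\int\gamma\dd x=\frac16$. With the six directions $k\in\Lambda$ and the coefficients $c_k$ of Lemma \ref{l:geom}, define the amplitudes
\[
a_k=\big(2|R_q|-c_k(R_q)+\rho(t)\gamma(x)\big)^{1/2}\in C_c(Q).
\]
By that lemma the radicand is nonnegative, and
\[
R_q+\sum_{k\in\Lambda}a_k^2\,k\ootimes k=0,\qquad A(t):=\sum_{k\in\Lambda}\|a_k(t)\|_{L^2}^2=r+\rho=\max\{r,\,d-\delta_q/4\}.
\]
In view of \eqref{hyp},
\begin{equation}\label{gap}
0<d-A\le\delta_q/4\quad\text{and}\quad A\le\delta_q\qquad\text{on }J.
\end{equation}
Choose a compact set $K\subset J$ such that all the $a_k$ vanish for $t\notin K$. Then fix $\eps>0$ so small that
\[
78\eps<d-A\ \text{ on }K,\qquad6\eps\le\delta_q/4,\qquad6\eps\le\tfrac12\delta_q^{1/2}.
\]
Starting from $(u_q,R_q)$, apply Proposition \ref{p:step} six times in succession, once with each pair $(k,a_k)$. Call the result $(u_{q+1},R_{q+1})$. It equals $(u_q,R_q)$ for $t\notin K$. Adding up \eqref{step-R} and \eqref{step-e} over the six steps, we obtain at every time
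\[
\|R_{q+1}\|_{L^1}\le6\eps,\qquad\big|e-\|u_{q+1}\|_{L^2}^2-(d-A)\big|\le6\eps.
\]

For $t\in K$ it follows that
\[
12\|R_{q+1}\|_{L^1}\le72\eps<d-A-6\eps\le e-\|u_{q+1}\|_{L^2}^2.
\]
For $t\in J\setminus K$ the first inequality in \eqref{hyp} is inherited from level $q$. For all $t\in J$, \eqref{gap} gives
\[
e-\|u_{q+1}\|_{L^2}^2\le\delta_q/4+6\eps\le\delta_{q+1}.
\]
So \eqref{hyp} holds at level $q+1$. Finally, by \eqref{step-u} and \eqref{gap},
\[
\|u_{q+1}-u_q\|_{L^2}\le\sum_{k\in\Lambda}\|a_k\|_{L^2}+6\eps\le(6\delta_q)^{1/2}+6\eps\le3\delta_q^{1/2}.
\]
This proves Proposition \ref{p:iteration}. \qed

\section{Proof of Theorem \ref{t:domain} and Theorem \ref{t:couette}}\label{s:appl}

\subsection{Proof of Theorem \ref{t:domain}}
Apply Corollary \ref{c:main} with a ball whose closure lies in $\mathcal D$. \qed

\subsection{Proof of Theorem \ref{t:couette}}
The field $\bar u$ is a smooth steady solution of \eqref{NS} with zero pressure. Add the term $\Div(\bar u\otimes u+u\otimes\bar u)$ to the left side of the first equation in \eqref{NSR}. The only change in Section \ref{s:proof} is that $E$ acquires the term $\bar u\otimes w+w\otimes\bar u$. This term is $O_1(1/n)$ by \eqref{w}, because $\bar u$ is bounded on $B$. So Proposition \ref{p:iteration} remains true. The new term passes to the limit in the first paragraph of Section \ref{s:main}, and the limit $u$ has the required properties. \qed

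\appendix
\section{Two elementary lemmas}

\begin{lemma}[Geometric lemma]\label{l:geom}
Let $\Lambda$ consist of the six unit vectors $k=(\ee_i\pm\ee_j)/\sqrt2$ with $i<j$. For such a $k$ and a symmetric trace-free matrix $R$, put $c_k(R)=\pm R_{ij}-R_{ll}$, where $\{i,j,l\}=\{1,2,3\}$. Then
\[
R=\sum_{k\in\Lambda}c_k(R)\,k\ootimes k,\qquad\sum_{k\in\Lambda}k\ootimes k=0,\qquad\sum_{k\in\Lambda}c_k(R)=0,\qquad|c_k(R)|\le2|R|.
\]
\end{lemma}

\begin{proof}
The matrix $\sum_kc_k(R)\,k\otimes k$ has $(i,j)$ entry $R_{ij}$ for $i\ne j$, and $(i,i)$ entry $-R_{jj}-R_{ll}=R_{ii}$. So it equals $R$. Its trace-free part and its trace give the first and third identities. The second follows from $\sum_kk\otimes k=2\,\mathrm{Id}$, and the bound is clear.
\end{proof}

\begin{lemma}\label{l:green}
Every $f\in C^\infty(\T^2)$ of mean zero satisfies
\[
\|f\|_{L^2(\T^2)}+\|\nabla f\|_{L^1(\T^2)}\le C\|\Delta f\|_{L^1(\T^2)}.
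\]
\end{lemma}

\begin{proof}
We have $f=G*\Delta f$, where $G$ is the Green function of $\T^2$. It is smooth away from the origin, and near the origin it is a multiple of $\log|y|$ plus a smooth function. Hence $G\in L^2$ and $\nabla G\in L^1$, and Young's inequality applies.
\end{proof}

\end{document}
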